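\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propos}[thm]{Proposition}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathcal L}}
\def\GG{{\mathcal G}}
\def\one{{\mathbf 1}}
\def\T{{\mathsf T}}
\def\la{\langle}
\def\ra{\rangle}
\def\tmix{t_{\rm mix}}
\def\ttyp{t_{\rm typ}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Cutoff for Gaussian Gibbs samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gibbs sampler of a Gaussian measure on $\R^n$ resamples each coordinate at
rate 1 from its conditional law. We prove that, started from a typical point or
from the mode, it has cutoff in total variation if and only if the product of the
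spectral gap and the mixing time diverges. Nothing is assumed about the signs,
the sparsity or the condition number of the precision matrix $Q$. With $Q$
normalized to have unit diagonal, the cutoff time from a typical point is the
larger of $\log n$ and the solution of $\Tr e^{-2tQ}=1$. We also identify the
cutoff time from the mode, and we show that the criterion can fail at exceptional
points of typical energy. The main tool is a determinantal inequality for
products of random projections.
\end{abstract}

\section{Introduction}

\paragraph*{The Gibbs sampler}
Let $\pi$ be a nondegenerate Gaussian measure on $\R^n$, $n\ge3$. Its
\emph{Gibbs sampler}, also called heat bath or Glauber dynamics, is the Markov
process $(X_t)$ in which each coordinate is resampled at rate 1 from its
conditional law given the others. Translations and rescalings of the coordinates
commute with this rule. We may therefore take $\pi$ centered, with a precision
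matrix $Q$ satisfying $Q(i,i)=1$ for all $i$. The generator is then
\begin{equation}\label{gen}
 Lf(x)=\sum_{i=1}^n\int\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\,d\xi\,
 \bigl[f\bigl(x-(Qx)(i)\,e_i+\xi e_i\bigr)-f(x)\bigr],
\end{equation}
where $(e_i)$ is the canonical basis. We call $\lambda\in(0,1]$ the smallest
eigenvalue of $Q$. Amit \cite{Am} shows that $\lambda$ is the spectral gap of
$L$. The distances to equilibrium from a point $x$ and from a typical point are
\[
 d(x,t):=\|\P(X_t\in\cdot\,|\,X_0=x)-\pi\|_{\rm TV},\qquad
 \bar d(t):=\int\pi(dx)\,d(x,t).
\]
Both are nonincreasing in $t$. Note that $\bar d(t)$ is close to 0 or to 1
exactly when $d(x,t)$ is so for most $x$.

\paragraph*{Cutoff and the product condition}
Consider a sequence of matrices $Q$, and for each of them a distance function
$d(t)$ such as $\bar d(t)$ or $d(0,t)$. Put $\tmix:=\inf\{t:d(t)\le1/4\}$. There
is \emph{cutoff} if, for each $\varepsilon\in(0,1)$,
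\[
 d((1-\varepsilon)\tmix)\to1,\qquad d((1+\varepsilon)\tmix)\to0 .
\]
Peres conjectured in 2004 that cutoff is equivalent to the \emph{product
condition} $\lambda\tmix\to\infty$. This is false for general Markov chains, and
the problem is to find the natural classes of processes for which it is true; see
\cite{PS2} for the history. It holds for birth and death chains \cite{DLP}, walks
on trees \cite{BHP} and exclusion with reservoirs \cite{S1}. For sampling
algorithms with a log-concave target, Salez \cite{S2} proves it for the Langevin
diffusion, and Pedrotti and Salez \cite{PS1} for the proximal sampler. These two
proofs, like the general criterion of \cite{PS2}, need a Poincar\'e inequality
for the law at time $t$. To our knowledge the question was open for the Gibbs
sampler even with Gaussian targets. Here the law at time $t$ is a mixture of
Gaussian measures and always has a singular part.

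\paragraph*{Earlier work on the Gibbs sampler}
Ascolani, Lavenant and Zanella \cite{ALZ} obtain the rate of entropy contraction
for strongly log-concave targets, which bounds the mixing time from above.
Diaconis, Khare and Saloff-Coste \cite{DKS} give sharp rates for two-component
samplers by diagonalizing them. With many coordinates, the Gaussian cutoff
results we know concern the free field, for which $I-Q$ has nonnegative entries
and the dynamics is monotone. Caputo, Labb\'e and Lacoin \cite{CLL} treat the
segment, and Ganguly and Gheissari \cite{GG} the square. Bristiel \cite{Br} finds
the cutoff profile on graphs with small gap, including boxes in dimension three
and higher, for superharmonic initial conditions of large energy.

\paragraph*{Results}
We settle the question for every Gaussian target, when the initial point is
typical or is the mode. Let $P_i$ be the orthogonal projection on the hyperplane
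normal to $Q^{1/2}e_i$, and let $M_t$ be the product of the projections
corresponding to the updates made up to time $t$. Define $\sigma$ and $\tau$ by
\begin{equation}\label{times}
 \Tr e^{-2\sigma Q}=1,\qquad \E\Tr(M_{2\tau}M_{2\tau}^\T)=1 .
\end{equation}
The second expectation is given by a linear differential equation, and
$\sigma/2\le\tau\le\sigma$. Put
\begin{equation}\label{tstar}
 \ttyp:=\max(\log n,\sigma),\qquad t_0:=\max(\log n,\tau),\qquad
 W:=\frac1\lambda+\sqrt{\log n\,\log\log n}.
\end{equation}
We show that $\bar d(t)$ falls from near 1 to near 0 at time $\ttyp+O(W)$, and
that $d(x,t)$ does so at time $t_0+O(W)$ for all $x$ with
$\la x,Qx\ra\le e^{\lambda t_0}$. The constants do not depend on $n$ or $Q$. It
follows that for $\bar d$ and for $d(0,\cdot)$ cutoff is equivalent to the
product condition. This is Theorem \ref{main} in Section \ref{s5}.

Given the update times, the process is Gaussian with mean and covariance
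determined by $M_t$ (Section \ref{s2}). We compare two independent copies of the
update times, following the second moment method of Miller and Peres \cite{MP}
and Lubetzky and Sly \cite{LS}. This produces inverse determinants of $I-M_{2t}$
and $I-M_{2t}M_{2t}^\T$. They are controlled in Section \ref{s3} with the
inequality
\[
 \E\det(I+bM_tM_t^\T)\le\det\bigl(I+b\,\E[M_tM_t^\T]\bigr),\qquad b\ge0 .
\]
We also need to keep the singular values of $M_t$ away from 1. In Section
\ref{s4} we show that this happens shortly after time $\log n$, whatever the
norm of $Q$.

Some restriction on the initial point is necessary. Section \ref{s6} gives points
of typical energy where the product condition holds and cutoff fails. There we
also treat the worst point of a large ball when the gap is small, and the chain
in discrete time. As a special case, the free field started flat mixes in
diffusive time without cutoff, as predicted in \cite{GG}. We do not know whether
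the second term of $W$ can be removed, and the proofs do not extend to
non-Gaussian targets.

\section{Graphical construction}\label{s2}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms
and $\preceq$ for the order of symmetric matrices. The letter $C$ denotes
universal constants, which may change from line to line.

We work with $Y_t:=Q^{1/2}X_t$, whose invariant law is the standard Gaussian
measure $\gamma$. The vectors $v_i:=Q^{1/2}e_i$ satisfy
\[
 |v_i|=1,\qquad \sum_iv_iv_i^\T=Q,\qquad P_i=I-v_iv_i^\T .
\]
Attach to each $i$ a Poisson process of rate 1, and to each of its epochs a
standard Gaussian mark $\xi$, all independent. By \eqref{gen}, at an epoch of $i$
the state $y$ is replaced by $P_iy+\xi v_i$. Let $M_{u,t}$ be the product of the
matrices $P_i$ over the epochs in $(u,t]$, with the latest on the left. Put
$M_t:=M_{0,t}$ and $S_t:=M_tM_t^\T$. If the epoch $T$ has index $i_T$ and mark
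$\xi_T$, then
\begin{equation}\label{rep}
 Y_t=M_tY_0+\sum_{0<T\le t}\xi_T\,M_{T,t}\,v_{i_T}.
\end{equation}
This is the backward representation of harness processes of Ferrari and
Niederhauser \cite{FN}, also used in \cite{GG,Br}, with products of projections
in place of random walk probabilities. Part (a) below is classical for a fixed
order of updates \cite{RS}.

For a symmetric matrix $B$ define
\begin{equation}\label{LL}
 \LL B:=\sum_i(P_iBP_i-B)=-QB-BQ+\sum_i\la v_i,Bv_i\ra\,v_iv_i^\T .
\end{equation}
The operator $\LL$ is self-adjoint for the trace inner product.

\begin{propos}\label{basic}
(a) Given the epochs and $Y_0=y$, the vector $Y_t$ is Gaussian with mean $M_ty$
and covariance $I-S_t$.

(b) $M_t^\T$ has the law of $M_t$. If $M_t'$ is an independent copy of $M_t$,
then $M_t^\T M_t'$ has the law of $M_{2t}$.

(c) $\E M_t=e^{-tQ}$ and $\E[M_tBM_t^\T]=e^{t\LL}B$. In particular $e^{t\LL}$
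preserves the order $\preceq$.
\end{propos}

\begin{proof}
The covariance of the term $T$ in \eqref{rep} is
$M_{T,t}(I-P_{i_T})M_{T,t}^\T=M_{T,t}M_{T,t}^\T-M_{T-,t}M_{T-,t}^\T$. The sum
telescopes, which gives (a). Transposition reverses the order of the factors, and
the law of the epochs is invariant under time reversal. This gives (b). Part (c)
is the forward equation for the jump processes $M_t$ and $M_tBM_t^\T$.
\end{proof}

\begin{lemma}\label{Gt}
The matrices $G_t:=\E S_t=e^{t\LL}I$ satisfy, for $t,u\ge0$,
\[
 G_{t+u}\preceq e^{-\lambda u}G_t,\qquad \Tr G_t^2=\Tr G_{2t},\qquad
 G_t\succeq e^{-2tQ},\qquad \Tr G_t\le\Tr e^{-tQ}.
\]
\end{lemma}

\begin{proof}
We have $\frac d{dt}G_t=-e^{t\LL}Q\preceq-\lambda G_t$, which is the first
claim. The second is the self-adjointness of $\LL$. The third is
$\E[M_tM_t^\T]\succeq\E M_t\,\E M_t^\T$.

For the last one let $R_i:=I-2v_iv_i^\T$, an orthogonal matrix, and write
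\[
 \LL B=\LL_0B-\tfrac12(QB+BQ),\qquad \LL_0B:=\tfrac14\sum_i(R_iBR_i-B).
\]
The map $e^{u\LL_0}$ is an average of orthogonal conjugations, so it contracts
all Schatten norms. Fix an integer $k$ and set $B_0:=I$,
$B_{j+1}:=e^{-tQ/2k}(e^{t\LL_0/k}B_j)e^{-tQ/2k}$. H\"older's inequality gives
$\|B_{j+1}\|_{k/(j+1)}\le(\Tr e^{-tQ})^{1/k}\|B_j\|_{k/j}$ for $0\le j<k$. Hence
$\|B_k\|_1\le\Tr e^{-tQ}$. By the Lie product formula, $B_k\to G_t$ as
$k\to\infty$.
\end{proof}

It follows that \eqref{times} has unique solutions and that
$\sigma/2\le\tau\le\sigma$. Moreover
\begin{equation}\label{decay}
 \Tr e^{-2tQ}\le e^{-2\lambda(t-\sigma)}\ \ (t\ge\sigma),\qquad
 \Tr G_{2t}\le e^{-2\lambda(t-\tau)}\ \ (t\ge\tau),
\end{equation}
and the opposite inequalities hold for $t\le\sigma$ and $t\le\tau$ respectively.

\section{Determinants}\label{s3}

The processes $M_u$ and $S_u$ live in compact sets and jump at total rate $n$.
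For a function $\Phi(u,\cdot)$ of one of them, we call \emph{drift} the sum of
$\partial_u\Phi$ and of the increments of $\Phi$ under the $n$ possible jumps. By
Dynkin's formula, zero drift gives a martingale and nonpositive drift a
supermartingale.

The identity in the next proposition uses that a determinant is affine under
perturbations of rank one, as in \cite{MSS}. The inequality is a matrix form of
negative dependence. It plays the role of the correlation inequality for
symmetric exclusion \cite[Chapter VIII]{L}; negative dependence is also the tool
behind cutoff in \cite{S1}.

\begin{propos}\label{det}
For every $t\ge0$,
\begin{align}
 \E\det(I+M_tB)&=\det(I+e^{-tQ}B)&&\text{for every real matrix $B$,}\label{d1}\\
 \E\det(I+BS_t)&\le\det(I+e^{t\LL}B)&&\text{for every $B\succeq0$.}\label{d2}
\end{align}
\end{propos}

\begin{proof}
Let $\Phi(u,M):=\det(I+e^{-(t-u)Q}MB)$. The jump $P_iM-M=-v_iv_i^\T M$ has rank
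at most one, so the increment of $\Phi$ equals its derivative in that direction.
The sum over $i$ is the derivative in the direction $-QM$, which cancels
$\partial_u\Phi$. This proves \eqref{d1}.

For \eqref{d2} let $G:=e^{(t-u)\LL}B\succeq0$ and $\Phi(u,S):=\det(I+GS)>0$. It
suffices to show that the drift is nonpositive. The matrices
\[
 H:=(I+GS)^{-1}G,\qquad K:=S(I+GS)^{-1}
\]
are symmetric and positive semidefinite, and they satisfy
\[
 HS=GK,\qquad SHS=S-K,\qquad GKG=G-H .
\]
Fix $i$, write $v=v_i$ and put
\[
 b=\la v,Sv\ra,\quad g=\la v,Gv\ra,\quad h=\la v,Hv\ra,\quad k=\la v,Kv\ra,\quad
 c=\la v,HSv\ra=\la Gv,Kv\ra .
\]
We have $P_iSP_i-S=-(vz^\T+zv^\T)$ with $z=Sv-bv/2$. Therefore
\[
 \frac{\Phi(u,P_iSP_i)}{\Phi(u,S)}=\det\bigl(I-H(vz^\T+zv^\T)\bigr)
 =1-2\la v,Hz\ra-\bigl[h\la z,Hz\ra-\la v,Hz\ra^2\bigr].
\]
The bracket is a Gram determinant, so it does not change when $z$ is replaced by
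$Sv$. It thus equals $h(b-k)-c^2$. Since $\la v,Hz\ra=c-bh/2$, the ratio is
$1-2c+hk+c^2$. On the other hand, by \eqref{LL},
\[
 \partial_u\log\Phi=-\Tr(K\LL G)=\sum_i(2c-gk).
\]
The drift is therefore $\Phi\sum_i[c^2-(g-h)k]$. Here $g-h=\la Gv,KGv\ra$, so
each term is nonpositive by the Cauchy--Schwarz inequality for the form $K$.
\end{proof}

\begin{corol}\label{var}
For $t,b\ge0$,
\begin{gather}
 \Var\Tr(M_te^{-tQ})\le\Tr e^{-2tQ},\qquad \Var\Tr(G_tS_t)\le\Tr G_{2t},
 \label{v1}\\
 \E\exp(b\Tr S_t)\le\exp(e^b\Tr G_t).\label{v2}
\end{gather}
\end{corol}

\begin{proof}
The coefficient of $z^2$ in $\det(I+zA)$ is $[(\Tr A)^2-\Tr A^2]/2$. Taking
$B=ze^{-tQ}$ in \eqref{d1} gives
\[
 \Var\Tr(M_te^{-tQ})=\E\Tr[(M_te^{-tQ})^2]-\Tr e^{-4tQ}\le\Tr e^{-2tQ}.
\]
Next take $B=zG_t$ in \eqref{d2}. The terms of order 0 and 1 in $z$ agree on the
two sides. Letting $z\downarrow0$ we get
$\Var\Tr(G_tS_t)\le\E\Tr[(G_tS_t)^2]\le\Tr G_t^2$. Finally
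$e^{bz}\le1+e^bz$ on $[0,1]$, so \eqref{v2} follows from \eqref{d2} with
$B=e^bI$.
\end{proof}

\begin{lemma}\label{trace}
If $u\ge0$ and $r\ge3/\lambda$, then
$\E\exp(4\Tr M_{u+r})\le\exp(C\Tr e^{-uQ})$.
\end{lemma}

\begin{proof}
Expanding the logarithm,
\begin{equation}\label{log}
 |\log\det(I+A)-\Tr A|\le\|A\|_2^2\qquad\text{if }\|A\|\le1/2 .
\end{equation}
Given a real matrix $B$, split its singular value decomposition as $B=B_1+B_2$,
where $B_2$ carries the singular values larger than $1/2$. By \eqref{d1} and two
uses of \eqref{log},
$\E\exp(\Tr M_rB_1)\le\exp(\Tr e^{-rQ}B_1+2\|B_1\|_2^2)$. Also
$|\Tr AB_2|\le\|B_2\|_1\le2\|B_2\|_2^2$ for every contraction $A$. Together these
give
\[
 \E\exp(\Tr M_rB)\le\exp(\Tr e^{-rQ}B+4\|B\|_2^2).
\]
Apply this to $M_{u,u+r}$, conditionally on $M_u$, with $B=4M_u$. Then use
\eqref{log} with $A=8M_ue^{-rQ}$, noting that $8\|e^{-rQ}\|\le1/2$. We obtain
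\[
 \E\bigl[e^{4\Tr M_{u+r}}\,\big|\,M_u\bigr]
 \le\exp\bigl(4\Tr M_ue^{-rQ}+64\Tr S_u\bigr)
 \le\det(I+8M_ue^{-rQ})^{1/2}\,e^{65\Tr S_u}.
\]
By Cauchy--Schwarz, \eqref{d1} and \eqref{v2}, the expectation of the right side
is at most $\exp(4\Tr e^{-uQ}+C\Tr G_u)$. We conclude with the last inequality of
Lemma \ref{Gt}.
\end{proof}

The next lemma controls inverse determinants. We move a barrier towards the
spectrum while keeping a potential bounded, as in \cite{BSS}. The point is that
the term $\log(1/q)$ is not multiplied by $1/\lambda$.

\begin{lemma}\label{barrier}
Let $\theta\ge1$, $0<q\le1/2$ and $r\ge1/\lambda+\theta\log(1/q)$. For every
matrix $0\preceq S\preceq I$,
\[
 \E\det\bigl(I-(1-q)M_rSM_r^\T\bigr)^{-\theta}\le\exp(\theta\Tr S).
\]
\end{lemma}

\begin{proof}
Let $w=w(u)$ start at $1/2$, follow the equation
\[
 \frac{w'}{w}=\frac{\lambda}{1+\theta\lambda w/(1-w)}
\]
until it reaches $1-q$, and stay there afterwards. Since
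$du/dw=1/(\lambda w)+\theta/(1-w)$, we have $w(r)=1-q$. Put
$\Phi(u,S):=\det(I-wS)^{-\theta}$. As $\Phi(0,S)\le\exp(\theta\Tr S)$, it is
enough to show that the drift is nonpositive.

Let $R:=wS(I-wS)^{-1}$. Then
\[
 \det(I-wP_iSP_i)=\det(I-wS^{1/2}P_iS^{1/2})=\det(I-wS)\,(1+\la v_i,Rv_i\ra).
\]
With $\psi(z):=1-(1+z)^{-\theta}$, the drift divided by $\Phi$ is thus
\[
 \theta\,\frac{w'}{w}\Tr R-\sum_i\psi(\la v_i,Rv_i\ra).
\]
The numbers $\la v_i,Rv_i\ra$ are the diagonal entries of $Q^{1/2}RQ^{1/2}$.
This matrix has the same eigenvalues as $R^{1/2}QR^{1/2}\succeq\lambda R$. Since
$\psi$ is concave and increasing, the sum is at least $\Tr\psi(\lambda R)$. Every
eigenvalue $z$ of $R$ is at most $w/(1-w)$, so Bernoulli's inequality gives
\[
 \psi(\lambda z)\ge\frac{\theta\lambda z}{1+\theta\lambda z}
 \ge\theta\,\frac{w'}{w}\,z .\qedhere
\]
\end{proof}

\section{The largest singular value}\label{s4}

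As long as some coordinate has not been updated, $\|S_t\|=1$. We now bound
$1-\|S_t\|$ from below shortly after time $\log n$. We first follow the
conditional precision matrix of the process. It solves a random Riccati equation,
whose mean we compare with a deterministic supersolution, as is done for Kalman
filters with missing observations \cite{Si}.

\begin{lemma}\label{ricc}
Let $\ell\ge1$ and $p:=(\ell+1)e^\ell$. Then
$\E S_\ell^{\,p}\preceq\lambda^{-1}(\ell+1)e^{1-\ell}I$.
\end{lemma}

\begin{proof}
Take $Y_0$ centered Gaussian with covariance $I/p$. Given the epochs, $Y_u$ has
covariance $\Sigma_u:=I-(1-1/p)S_u$, and $X_u$ has precision matrix
$\Lambda_u:=Q^{1/2}\Sigma_u^{-1}Q^{1/2}$. In particular $\Lambda_0=pQ$. An update
of $i$ integrates out $x(i)$ and multiplies the density by a constant times
$\exp(-(Qx)(i)^2/2)$. Hence it replaces $\Lambda$ by
$F_i(\Lambda)+Qe_ie_i^\T Q$, where
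\[
 \la x,F_i(\Lambda)x\ra=\min_{z\in\R}\la x+ze_i,\Lambda(x+ze_i)\ra .
\]
Let $\Gamma:=\ell I+Q$, whose diagonal entries equal $\ell+1$, and
$T_i:=I-e_ie_i^\T\Gamma/(\ell+1)$. Since $T_ix-x$ is a multiple of $e_i$, we have
$F_i(\Lambda)\preceq T_i^\T\Lambda T_i$. Therefore
\begin{equation}\label{sub}
 \frac d{du}\E\Lambda_u\preceq\mathcal T(\E\Lambda_u)+Q^2,\qquad
 \mathcal TB:=\sum_i(T_i^\T BT_i-B).
\end{equation}
On the other hand
\[
 \mathcal T\Gamma=-\frac{\Gamma^2}{\ell+1}
 \preceq-\frac{\ell}{\ell+1}\,\Gamma-\frac{Q^2}{\ell+1}.
\]
The function $c_u:=p\,e^{-u\ell/(\ell+1)}$ is at least $\ell+1$ on $[0,\ell]$. On
that interval $c_u\Gamma$ thus satisfies the inequality opposite to \eqref{sub},
and $c_0\Gamma\succeq\Lambda_0$. The semigroup $e^{u\mathcal T}$ preserves
$\preceq$, so Duhamel's formula gives $\E\Lambda_\ell\preceq c_\ell\Gamma$. This
yields
\[
 p^{-1}\,\E\Sigma_\ell^{-1}\preceq e^{-\ell^2/(\ell+1)}(\ell Q^{-1}+I)
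 \preceq\lambda^{-1}(\ell+1)e^{1-\ell}I .
\]
Finally $S_\ell^{\,p}\preceq p^{-1}\Sigma_\ell^{-1}$, because
$z^p\le e^{-p(1-z)}\le[1+(p-1)(1-z)]^{-1}$ on $[0,1]$.
\end{proof}

To iterate this bound we use the Araki--Lieb--Thirring inequality \cite{Ar}:
\begin{equation}\label{alt}
 \Tr[(A^{1/2}BA^{1/2})^p]\le\Tr(A^pB^p)\qquad\text{for }A,B\succeq0,\ p\ge1 .
\end{equation}
It is applied to products of random contractions in \cite{HNTW}.

\begin{propos}\label{norm}
There is a universal constant $C_0$ such that, with $\delta:=e^{-C_0W}$,
\[
 \P(\|S_t\|>1-\delta)\le e^{-a/2}\qquad\text{for }a\ge0,\ t\ge\log n+C_0W+a .
\]
\end{propos}

\begin{proof}
Take $\ell:=W+12$ in Lemma \ref{ricc} and put $\beta:=1+2\log(\ell+1)$. As
$1/\lambda\le\ell$, the lemma gives $\E S_\ell^{\,p}\preceq e^{\beta-\ell}I$. As
$\ell\ge13$, we have $\beta\le\ell/2$. The matrix $S_{u+\ell}$ has the same
eigenvalues as $S_u^{1/2}BS_u^{1/2}$, where $B=M_{u,u+\ell}^\T M_{u,u+\ell}$ is
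independent of $S_u$ and has the law of $S_\ell$. By \eqref{alt},
$\E\Tr S_{u+\ell}^{\,p}\le e^{\beta-\ell}\,\E\Tr S_u^{\,p}$. Since $\|S_t\|$ is
nonincreasing and $(1-1/p)^{-p}\le4$, for $t=\log n+r$ with $r\ge0$ we get
\[
 \P(\|S_t\|>1-1/p)\le4n\,e^{-(\ell-\beta)\lfloor t/\ell\rfloor}
 \le4\exp\Bigl(\frac\beta\ell\log n+\ell-\frac r2\Bigr).
\]
The ratio $\beta/\ell$ decreases with $\ell$, and
$\ell\ge12+\sqrt{\log n\log\log n}$. Hence $(\beta/\ell)\log n\le CW$. Also
$\ell\le CW$ and $\log p\le CW$, so the claim holds for $C_0$ large.
\end{proof}

From now on $\delta$ has this value, and we put
\[
 q:=\sqrt\delta/2,\qquad D(N):=\det\bigl(I-(1-q)NN^\T\bigr)^{-1}\ge1
\]
for a contraction $N$. We collect the bounds needed in the next section.

\begin{corol}\label{summ}
There is a universal constant $C_1$ such that, for $a\ge0$:

(a) if $u\ge2\tau+C_1W+a/\lambda$, then $\E D(M_u)^8\le1+e^{-a}$;

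(b) if $u\ge2\sigma+C_1W+a/\lambda$, then $\E e^{4\Tr M_u}\le1+e^{-a}$;

(c) if $\|N\|^2\le1-\delta$, then $\det(I-NN^\T)^{-1}\le D(N)^2$ and
$\det(I-N)^{-1}\le e^{\Tr N}D(N)^2$.
\end{corol}

\begin{proof}
Let $u_0:=2\tau+(a+9)/\lambda$. For $C_1$ large,
$u-u_0\ge1/\lambda+8\log(1/q)$. Condition on $S_{u_0}$ and apply Lemma
\ref{barrier}, then \eqref{v2} and \eqref{decay}. This gives
$\E D(M_u)^8\le\exp(e^8\Tr G_{u_0})\le\exp(e^{-a-1})\le1+e^{-a}$. Part (b)
follows in the same way from Lemma \ref{trace} and \eqref{decay}.

The inequality $(1-(1-q)z)^2\le1-z$ holds for $0\le z\le1-q^2/(1-q)^2$, and hence
for $0\le z\le1-\delta$. This is the first bound in (c). If $\rho_j$ are the
singular values of $N$, then $|\Tr N^k|\le\sum_j\rho_j^k$, so
\[
 -\log\det(I-N)\le\Tr N+\sum_j\sum_{k\ge2}\frac{\rho_j^k}k
 \le\Tr N-\sum_j\log(1-\rho_j^2).
\]
The second bound now follows from the first.
\end{proof}

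\section{Convergence in total variation}\label{s5}

We begin with the second moment bound for a mixture of Gaussian measures.

\begin{lemma}\label{mix}
Let $\nu$ be a standard Gaussian measure. Let $\mu$ be the mixture of Gaussian
measures with random mean $m$ and random covariance $I-B$, where either
$B\succeq0$ always or $m=0$ always. Let $\GG$ be an event on which $\|B\|<1$, and
denote independent copies by primes. Then
\[
 \|\mu-\nu\|_{\rm TV}\le\P(\GG^c)+
 \Bigl(\E\Bigl[\one_{\GG\cap\GG'}
 \bigl(e^{\la m,m'\ra}\det(I-BB')^{-1/2}-1\bigr)\Bigr]\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
On $\GG$ the random Gaussian measure has a density $f$ with respect to $\nu$. Let
$g:=\E[\one_\GG f]$, so that $\int g\,d\nu=\P(\GG)\le1$. Then
\[
 \|\mu-\nu\|_{\rm TV}\le\P(\GG^c)+\int(g-1)_+\,d\nu
 \le\P(\GG^c)+(\Var_\nu g)^{1/2},
\]
and $\Var_\nu g=\E[\one_{\GG\cap\GG'}(\int ff'd\nu-1)]$. The integral
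$\int ff'd\nu$ is Gaussian, with exponent
\[
 \tfrac12\bigl[|y|^2-\la y-m,(I-B)^{-1}(y-m)\ra
 -\la y-m',(I-B')^{-1}(y-m')\ra\bigr].
\]
Its quadratic part is $-\la y,Ay\ra/2$, where
\[
 A=(I-B)^{-1}+(I-B')^{-1}-I=(I-B)^{-1}(I-BB')(I-B')^{-1}
\]
is positive definite. The integral therefore equals $\det(I-BB')^{-1/2}$ times
the exponential of the maximum of the exponent. This maximum is 0 if $m=m'=0$. If
$B,B'\succeq0$, it is at most
$\frac12\max_y(|y|^2-|y-m|^2-|y-m'|^2)=\la m,m'\ra$.
\end{proof}

Recall the definitions \eqref{tstar}.

\begin{thm}\label{main}
There is a universal constant $C$ such that the following statements hold for all
$n\ge3$, all positive definite $Q$ with unit diagonal and all $a\ge0$.

\smallskip
\noindent{\bf Typical initial point}
\begin{equation}\label{m1}
\begin{aligned}
 \bar d(t)&\ge1-Ce^{-a}&&\text{for }0\le t\le\ttyp-a/\lambda,\\
 \bar d(t)&\le Ce^{-a/3}&&\text{for }t\ge\ttyp+CW+a/\lambda .
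\end{aligned}
\end{equation}

\noindent{\bf Initial point near the mode} If $\la x,Qx\ra\le e^{\lambda t_0}$,
then
\begin{equation}\label{m2}
\begin{aligned}
 d(x,t)&\ge1-Ce^{-a}&&\text{for }0\le t\le t_0-a/\lambda,\\
 d(x,t)&\le Ce^{-a/3}&&\text{for }t\ge t_0+CW+a/\lambda .
\end{aligned}
\end{equation}

\noindent{\bf Cutoff} Let $(d,t_*)$ be either $(\bar d,\ttyp)$ or
$(d(0,\cdot),t_0)$. Along any sequence of matrices $Q$, the following are
equivalent: (i) there is cutoff; (ii) $\lambda\tmix\to\infty$; (iii)
$\lambda t_*\to\infty$. In that case $\tmix/t_*\to1$.
\end{thm}

\begin{proof}
By monotonicity it suffices to prove each bound at the endpoint of its range. A
coordinate that has not been updated still has its initial value, and this has
probability zero under $\pi$. Hence
$d(x,t)\ge1-(1-e^{-t})^n\ge1-\exp(-ne^{-t})$ for every $x$. As $\lambda\le1$,
this proves the lower bounds when the maximum in \eqref{tstar} is $\log n$.

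\smallskip
\noindent{\bf Typical initial point}
Let $Y_0$ have law $\gamma$. Then $\bar d(t)$ is the distance between the law of
$(Y_0,Y_t)$ and $\gamma\otimes\gamma$. Given the epochs, this pair is centered
Gaussian with covariance $I-B$, where
\[
 B=-\begin{pmatrix}0&M_t^\T\\ M_t&0\end{pmatrix}.
\]

For the lower bound let $t=\sigma-a/\lambda$ and $V:=\Tr e^{-2tQ}\ge e^{2a}$.
Consider $F:=\la Y_t,e^{-tQ}Y_0\ra$. Given the epochs, $F$ has mean
$\Tr(M_te^{-tQ})$ and variance $V+\Tr[(M_te^{-tQ})^2]\le2V$. By \eqref{v1}, $F$
has mean $V$ and variance at most $3V$. Under $\gamma\otimes\gamma$ the same
function has mean 0 and variance $V$. Chebyshev's inequality for the event
$\{F>V/2\}$ gives $\bar d(t)\ge1-16/V$.

For the upper bound let $t=\ttyp+CW+a/\lambda$ with $C\ge\max(C_0,C_1)$. Apply
Lemma \ref{mix} with $\GG=\{\|S_t\|\le1-\delta\}$. By Proposition \ref{norm},
$\P(\GG^c)\le e^{-a/2}$. The matrix $N:=M_t^\T M_t'$ has the law of $M_{2t}$, and
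$\det(I-BB')=\det(I-N)^2$. On $\GG\cap\GG'$ we have $\|N\|^2\le1-\delta$, so
Corollary \ref{summ}(c) gives
\[
 \det(I-BB')^{-1/2}\le Z:=e^{\Tr N}D(N)^2 .
\]
Since $\E\Tr N\ge0$, Jensen's inequality gives $\E Z\ge1$. Since $\tau\le\sigma$,
Cauchy--Schwarz and Corollary \ref{summ}(a),(b) give $\E Z^2\le1+e^{-2a}$. Hence
$\E|Z-1|\le(\E Z^2-1)^{1/2}\le e^{-a}$, and $\bar d(t)\le2e^{-a/2}$.

\smallskip
\noindent{\bf Initial point near the mode}
Let $y=Q^{1/2}x$ and $m=M_ty$. By Lemma \ref{Gt},
\begin{equation}\label{mean}
 b:=\E|m|^2=\la y,G_ty\ra\le e^{-\lambda t}\la x,Qx\ra\le e^{\lambda(t_0-t)} .
\end{equation}

For the lower bound we may assume $t_0=\tau$. Let $t=\tau-a/\lambda$ and
$V:=\Tr G_t^2\ge e^{2a}$, so that $b\le\sqrt V$. Consider
$F:=\Tr G_t-\la Y_t,G_tY_t\ra$. Given the epochs, $F$ has mean
$\Tr(G_tS_t)-\la m,G_tm\ra$ and variance at most $2V+4|m|^2$. Also
$\E\Tr(G_tS_t)=V$. Using \eqref{v1},
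\[
 \E|F-V|\le\sqrt{2V+4b}+\sqrt V+b\le5\sqrt V .
\]
Under $\gamma$ the same function has mean 0 and variance $2V$. The event
$\{F>V/2\}$ gives $d(x,t)\ge1-10/\sqrt V-8/V$.

For the upper bound we show that, for every $x\in\R^n$ and with
$C\ge\max(C_0,C_1)$,
\begin{equation}\label{up}
 d(x,t)\le3e^{-a/2}+3\la y,G_ty\ra^{1/3}\qquad\text{for }t\ge t_0+CW+a/\lambda .
\end{equation}
Together with \eqref{mean} this proves \eqref{m2}. We may assume $b\le1$. Apply
Lemma \ref{mix} with $B=S_t$ and
$\GG=\{\|S_t\|\le1-\delta,\ |m|^2\le b^{2/3}\}$. Then
$\P(\GG^c)\le e^{-a/2}+b^{1/3}$. With $N$ as above,
$\det(I-S_tS_t')=\det(I-NN^\T)$. By Corollary \ref{summ}(a),(c), the expectation
in Lemma \ref{mix} is at most
\[
 \E\bigl[\exp(b^{2/3})D(N)-1\bigr]\le\exp(b^{2/3})(1+e^{-2a})-1
 \le2b^{2/3}+3e^{-2a},
\]
and \eqref{up} follows.

\smallskip
\noindent{\bf Cutoff}
Assume (iii). Then $t_*\to\infty$ and $t_*\ge\log n$, so $W=o(t_*)$. Now
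\eqref{m1} or \eqref{m2} gives (i), (ii) and $\tmix/t_*\to1$.

Suppose instead that $\lambda t_*$ is bounded along a subsequence. Since
$\lambda W\le1+\lambda t_*$, the upper bounds show that $\lambda\tmix$ is bounded
along it, so (ii) fails. Let $\varphi$ be a unit eigenvector of $Q$ with
eigenvalue $\lambda$. We use the inequality
\[
 (\mu F-\nu F)^2\le2\|\mu-\nu\|_{\rm TV}\,(\mu F^2+\nu F^2).
\]
From a typical point take $F=\la\varphi,Y_0\ra\la\varphi,Y_t\ra$, for which the
means differ by $e^{-\lambda t}$. From the mode take $F=\la\varphi,Y_t\ra^2$, for
which they differ by $\la\varphi,G_t\varphi\ra\ge e^{-2\lambda t}$. All second
moments are at most 3. In both cases $d(t)\ge e^{-4\lambda t}/12$. Thus
$d(3\tmix/2)$ does not tend to 0, and (i) fails.
\end{proof}

\section{Other initial points and examples}\label{s6}

\paragraph*{Points without cutoff}
The product condition does not imply cutoff from every point. Let $Q$ be the
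identity except for $Q(1,2)=Q(2,1)=0.9$, so that $\lambda=0.1$. Start at
$x=\sqrt n\,e_1$. Then $\la x,Qx\ra=n$, which is the mean of this quantity under
$\pi$. Let $t=c\log n$ with $1<c\le2$.

With probability $1/2$ the first coordinate is updated before the second. After
that update $M_ty=0$. Also, with probability tending to 1, the coordinates
$3,\dots,n$ have all been updated by time $t$ and the upper $2\times2$ block of
$S_t$ is small. So the distance from the conditional law to $\pi$ tends to 0.

On the complementary event $|M_ty|\ge\sqrt{0.19\,n}\,(0.9)^K$, where $K$ is the
number of updates of the first two coordinates. Indeed, the first of these
updates multiplies the length by $\sqrt{0.19}$, and each later one by 1 or $0.9$.
With probability tending to 1, $K\le4.1\log n$ and $(0.9)^K\ge n^{-0.44}$. The
pair formed by the first two coordinates then escapes to infinity.

Hence $d(x,c\log n)\to1/2$ for all $c\in(1,2]$. The product condition holds and
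there is no cutoff.

\paragraph*{Distant initial points}
When the gap is small, \eqref{up} also gives cutoff from the worst point of a
large ball. For $R\ge1$ let
\[
 d_R(t):=\sup\{d(x,t):\la x,Qx\ra\le R^2\},\qquad
 t_R:=\max(t_0,\lambda^{-1}\log R).
\]

\begin{propos}\label{far}
If $\lambda t_R\to\infty$ and $\lambda\log R\to0$, then $d_R$ has cutoff at time
$t_R$.
\end{propos}

\begin{proof}
By \eqref{m2} we may assume $R^2>e^{\lambda t_0}$. Then
$\log R\ge\lambda t_R/2$, so $R\to\infty$, $\lambda\to0$ and $\lambda^2t_R\to0$.
Since $\la v_i,Q^{-1}v_i\ra=1$, formula \eqref{LL} gives $\LL U=-2I$ for
$U:=I+Q^{-1}$. Thus $\LL U\preceq-rU$ with $r:=2\lambda/(1+\lambda)$, and
\[
 \frac2\lambda\,G_{t+1/\lambda}\preceq2\int_t^\infty G_u\,du=e^{t\LL}U
 \preceq\frac2\lambda\,e^{-rt}I .
\]
Hence, far enough along the sequence, $G_t\preceq Ce^{-2\lambda t}I$ for all
$t\le2t_R$. As $W=o(t_R)$, \eqref{up} gives $d_R((1+\varepsilon)t_R)\to0$.

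If $t_R=t_0$, the lower bound is \eqref{m2} at $x=0$. Otherwise start from
$y=R\varphi$, with $\varphi$ as in the last proof, and let
$t=(1-\varepsilon)t_R$. The martingale
$Z_u:=e^{\lambda u}\la\varphi,M_u\varphi\ra$ has jumps
$-e^{\lambda u}\la\varphi,v_i\ra\la v_i,M_{u-}\varphi\ra$, and
$\la\varphi,v_i\ra^2\le\lambda$. With $g(u):=\la\varphi,G_u\varphi\ra$ we have
$\sum_i\E\la v_i,M_u\varphi\ra^2=-g'(u)$. Integrating by parts,
\[
 \Var Z_t\le-\lambda\int_0^te^{2\lambda u}g'(u)\,du\le\lambda+C\lambda^2t\to0 .
\]
Given the epochs, $\la\varphi,Y_t\ra$ has mean $R^\varepsilon Z_t$ and variance
at most 1. It thus tends to infinity in probability, and $d_R(t)\to1$.
\end{proof}

We leave open the worst point of the ball when $R^2>e^{\lambda t_0}$ and
$\lambda\log R$ does not tend to 0.

\paragraph*{Discrete time}
If $\lambda t_*\to\infty$, the chain that updates one uniformly chosen coordinate
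per step has cutoff after $nt_*$ steps, from a typical point or from the mode
respectively. The lower bound follows by convexity, since $X_t$ is this chain
after a Poisson number of steps with mean $nt$.

For the upper bound take $t=(1+2\varepsilon)t_*$. We bounded the expectation in
Lemma \ref{mix} by $\E\Psi(M_{2t})\to0$, for a function $\Psi\ge0$. With
probability tending to $1/2$, the number of factors of $M_{2t}$ is an even number
$2k$ with $1+\varepsilon\le k/(nt_*)\le1+3\varepsilon$. So for some such $k$, the
mean of $\Psi$ at a product of $2k$ independent projections tends to 0. The event
$\{\|S\|\le1-\delta\}$ is preserved by further updates, so it holds after $k$
steps with probability tending to 1. Lemma \ref{mix} now applies to the chain
after $k$ steps.

\paragraph*{Lattice fields}
For the free field on a box of side $\ell$ in a fixed dimension, with zero
boundary conditions, the eigenvalues of $Q$ are comparable to $|j|^2/\ell^2$,
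where $j$ has coordinates in $\{1,\dots,\ell-1\}$. Hence $\sigma$, $\tau$ and $W$
are of order $\ell^2$. From the flat configuration the process mixes in time
$O(\ell^2)$ and has no cutoff. In dimension two, Ganguly and Gheissari \cite{GG}
prove the bound $O(\ell^2\log\log\ell)$ and predict this behavior.

For the membrane model on the same box, $Q$ is a multiple of the restriction of
the bi-Laplacian, and the dynamics is not monotone. This restriction dominates
the square of the Dirichlet Laplacian, and a smooth test function bounds
$\lambda$ from above. So $1/\lambda$ and $\sigma$ are $O(\ell^4)$ and $\lambda$
is $O(\ell^{-4})$. If $R$ is a positive power of $\ell$, Proposition \ref{far}
gives cutoff at time $\lambda^{-1}\log R$.

\paragraph*{A dense example}
Fix $\lambda\in(0,1)$ and let all entries of $Q$ off the diagonal equal
$1-\lambda$. The eigenvalues are $\kappa:=\lambda+(1-\lambda)n$ on the constant
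vectors and $\lambda$ on their orthogonal complement, so
$\sigma\sim(\log n)/(2\lambda)$. By \eqref{LL}, $G_t$ acts on these two spaces as
scalars $\beta$ and $\alpha$, with $\alpha(0)=\beta(0)=1$ and
\[
 \alpha'=\lambda(g-2\alpha),\qquad \beta'=\kappa(g-2\beta),\qquad
 g:=(1-\kappa/n)\,\alpha+(\kappa/n)\,\beta .
\]
One decay rate of this system diverges with $n$. The other tends to
$2\lambda/(1+\lambda)$, and its coefficient in $\alpha$ tends to 1. The cutoff
times from a typical point and from the mode are therefore
\[
 \max\Bigl(1,\frac1{2\lambda}\Bigr)\log n\qquad\text{and}\qquad
 \max\Bigl(1,\frac{1+\lambda}{4\lambda}\Bigr)\log n .
\]
In particular $\tau/\sigma$ can converge to any number between $1/2$ and 1.

\end{document}
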